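\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\eps}{\varepsilon}
\newcommand{\lact}{\triangleright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\1}{_{(1)}}
\newcommand{\2}{_{(2)}}
\newcommand{\3}{_{(3)}}

\title[Hopf algebras from depth two extensions]
{Involutive Hopf Algebras from Extensions of Depth Two: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N\subseteq M\subseteq M_1\subseteq M_2$ be the Jones tower of a strongly
separable, irreducible extension of depth $2$ over an arbitrary field.
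Kadison and Nikshych proved that $A=C_{M_1}(N)$ and $B=C_{M_2}(M)$ are mutually
dual, involutive, semisimple Hopf algebras, with $M_1\cong M\# A$ and
$M_2\cong M_1\# B$. We give a short proof from first principles. The Hopf
algebra $A$ is read off from the factorizations $M_1=MA=AM$, and one convolution
identity then yields $B=A^*$ together with the second smash product.
Involutivity, previously obtained by lifting Hopf algebras to characteristic
zero, follows from computing a single sum by rows and by columns.
\end{abstract}

\maketitle

\section{Introduction}

If $M/N$ is a finite Galois extension of fields with group $\Gamma$, then
$\Gamma$ is a basis of $\End(M_N)$ over $M$ on either side, and $\End(M_N)$ is
the skew group algebra. For an extension of algebras over a field $k$, the part
of the group algebra is played by the algebra $A$ of $N$-bimodule endomorphisms
of $M$. The \textit{depth 2} condition asks that $A$ contain a basis of
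$\End(M_N)$ over $M$. For irreducible subfactors of finite index, this condition
makes $A$ a Hopf algebra, by a theorem announced by Ocneanu and proved in
\cite{Sz,Lo}.

The subject of this paper is the algebraic form of that theorem, due to Kadison
and Nikshych \cite[Theorem 1.1]{KN}. The definitions are recalled in Section~2.

\begin{theorem}\label{main}
Let $N\subseteq M$ be a strongly separable, irreducible extension of depth $2$
over any field $k$, with Jones tower $N\subseteq M\subseteq M_1\subseteq M_2$.
Then $A=C_{M_1}(N)$ and $B=C_{M_2}(M)$ are semisimple Hopf algebras, each the
dual of the other, whose antipodes satisfy $S^2=\id$. Moreover, $M$ is an
$A$-module algebra, $M_1$ is a $B$-module algebra, and multiplication gives
isomorphisms of algebras
\[
M\# A\cong M_1,\qquad M_1\# B\cong M_2 .
\]
\end{theorem}

The original proof derives the Hopf algebra axioms from a pairing of $A$ with
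$B$ inside $C_{M_2}(N)$, using Nakayama automorphisms and the Pimsner-Popa
identities, and reaches $M\# A$ through cleft extensions. Kadison and
Szlach\'anyi \cite{KS} found a more direct route. They build two bialgebroids,
on $\End({}_NM_N)$ and on $(M\otimes_NM)^N$, prove them dual, and specialize to
a trivial centralizer. The antipode then comes from a non-degenerate integral or
from Schauenburg's theorem \cite{Sch}; see also \cite[Theorem 4.1]{K}, and
\cite{GP} for a recent categorical reconstruction theorem. In positive
characteristic, every proof of $S^2=\id$ known to us passes through the theorem
of Etingof and Gelaki \cite{EG}. That theorem uses the vanishing of bialgebra
cohomology \cite{St} to lift the Hopf algebra to characteristic zero, where the
theorem of Larson and Radford \cite{LR} applies.

We shorten both halves of the argument. In the first half, the axioms are
checked for $A$ alone (Section~3). The Hopf algebra structure of $B$, the
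duality and the second smash product all follow from the invertibility of one
map, Eq.~(\ref{convolution}) in Section~4. A reader content to quote \cite{EG},
as is done in \cite{KN}, may stop at the end of that section. In the second half
(Section~5), we replace the cohomology and the lifting theorem by a congruence
for traces of matrices. It shows that $\dim A$ divides the integer
$\dim A-2\rank(S^2-\id)$ in every characteristic, including $2$. This integer is
nonzero, and $S^2=\id$ follows.

Several ingredients are borrowed, although all of them are proved below.
Lemma~\ref{factorization} is a form of \cite[Lemmas 3.1 and 3.3]{KN}. The action
of $A$ by evaluation and its coproduct are those of \cite{KS}. The antipode as a
transpose appears in \cite[Section 3]{BS}, and the map $\Psi$ of Section~4 is the
one in the duality theorem for smash products \cite{BM}. Lemma~\ref{radford} and
the characteristic zero case of Proposition~\ref{divisibility} are due to
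Radford and Larson \cite{R,LR}. The method of lifting matrices, rather than Hopf
algebras, and expanding a trace over a rectangular array is due to Guo, Li and Lu
\cite[Section 3]{GLL}, who use it to classify Hopf algebras of prime dimension.
What we add to their method is the insertion of $S^2$ in each row of the array,
a choice of lifts compatible with $S^2$ even in characteristic $2$, and the
deduction of involutivity.

We assume the elementary properties of antipodes, duals and smash products
\cite{M}, and we write $\Delta(a)=a\1\otimes a\2$. Only two other facts are
quoted.
\begin{enumerate}
\item Maschke's theorem \cite[2.2.1]{M}: a finite dimensional Hopf algebra is
semisimple if it has a left integral on which the counit is nonzero.
\item The existence of Witt vectors \cite[Ch.~II, \S\S 5--6]{Se}: a perfect field
of characteristic $p>0$ is the residue field of a discrete valuation ring $R$ of
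characteristic zero with maximal ideal $pR$.
\end{enumerate}

\section{Strongly separable extensions of depth 2}

In this section we fix the hypotheses and the notation. We then prove the only
consequence of depth 2 that will be needed, namely that $M_1$ is the tensor
product of $M$ and $A$ in either order.

\subsection*{Strongly separable extensions}
An extension $N\subseteq M$ of unital $k$-algebras is \textit{irreducible} if
$C_M(N)=k1$. It is \textit{Frobenius} if there are an $N$-bimodule map
$E:M\to N$ and finitely many $x_i,y_i\in M$ with
\begin{equation}\label{frobenius}
\sum_i E(mx_i)y_i=m=\sum_i x_iE(y_im)\qquad(m\in M).
\end{equation}
In particular, each of $E(mM)=0$ and $E(Mm)=0$ implies $m=0$. An irreducible
Frobenius extension is \textit{strongly separable} if $E(1)\neq0$ and
$\sum_ix_iy_i\neq0$. We fix such an extension. Since $E(1)$ commutes with $N$, it
is a scalar, and after rescaling $E$ and the $x_i$ we have $E(1)=1$.

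\subsection*{The tower}
Put $M_1=\End(M_N)$ and $M_2=\End((M_1)_M)$, each algebra being embedded in the
next by left multiplication. Thus $fm$ denotes a product in $M_1$, while $f(m)$
is the value of $f$ at $m$. The centralizers in Theorem~\ref{main} are algebras
of bimodule maps:
\[
A=\End({}_NM_N),\qquad B=\End({}_M(M_1)_M).
\]
For $a\in A$ the element $a(1)$ commutes with $N$, so $\eps(a):=a(1)$ defines an
algebra map $\eps:A\to k$. If $a$ commutes with all of $M$, then $a(m)=ma(1)$.
Hence $C_{M_1}(M)=k1$.

Let $e\in A$ be the map $E$ regarded as an endomorphism of $M$; this is the first
Jones idempotent. For $f\in M_1$ and $m\in M$, evaluation at an element of $M$
shows that
\begin{equation}\label{basic}
fme=f(m)e,\qquad f=\sum_if(x_i)\,e\,y_i,\qquad me=\sum_ix_i\,e\,E(y_im).
\end{equation}
So $M_1=MeM=\sum_ix_ieM$. Define
\[
\mu:M_1\to M,\qquad \mu(f)=\sum_if(x_i)y_i .
\]
By Eq.~(\ref{frobenius}) we have $\mu(mem')=mm'$. Therefore $\mu$ is an
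$M$-bimodule map, and it takes $A$ into $C_M(N)=k$. Note that $\mu(e)=1$ and
$\mu(1)=\sum_ix_iy_i\ne0$.

\subsection*{Depth 2}
The extension has \textit{depth 2} if $M_1$ is free as a right $M$-module on
elements of $A$, and $M_2$ is free as a right $M_1$-module on elements of $B$.
From now on we assume the first of these conditions. The second, known from
\cite[Section 6]{KS} to be redundant, will not be used.

\begin{lemma}\label{factorization}
The algebra $A$ is finite dimensional, and the multiplication maps
$A\otimes M\to M_1$ and $M\otimes A\to M_1$ are bijective.
\end{lemma}

\begin{proof}
Let $\{z_j\}\subseteq A$ be a basis of the right $M$-module $M_1$. It is finite,
since this module is finitely generated. Define maps $w_j:M\to M$ by
$me=\sum_jz_j\,w_j(m)$. As $e$ and the $z_j$ commute with $N$, uniqueness of the
coefficients gives $w_j\in A$. By Eq.~(\ref{basic}),
\begin{gather*}
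f(m)=\mu(fme)=\sum_j\mu(fz_j)\,w_j(m),\\
z_l=\sum_iz_l(x_i)\,e\,y_i=\sum_{i,j}z_j\,w_j(z_l(x_i))\,y_i
   =\sum_jz_j\,\mu(w_jz_l).
\end{gather*}
The first line says that the $w_j$ generate $M_1$ as a left $M$-module. The
second gives $\mu(w_jz_l)=\delta_{jl}$, so they generate it freely. Finally,
$\sum_jz_jm_j$ or $\sum_jm_jw_j$ commutes with $N$ exactly when every $m_j$ lies
in $C_M(N)=k$. Hence $\{z_j\}$ and $\{w_j\}$ are both $k$-bases of $A$.
\end{proof}

\section{The Hopf algebra $A$ and $M_1$ as a smash product}

In this section we obtain the coproduct of $A$ from the rule for moving an
element of $A$ past an element of $M$. The antipode is transposition with respect
to the form $E(m'm)$.

\subsection*{The coproduct}
For $a\in A$ write $am=\sum_ja_j(m)w_j$, with $w_j$ as above. Uniqueness of the
coefficients again gives $a_j\in A$. Set $\Delta(a)=\sum_ja_j\otimes w_j$, so that
\begin{equation}\label{measuring}
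am=a\1(m)\,a\2,\qquad\text{that is,}\qquad a(mm')=a\1(m)\,a\2(m').
\end{equation}

\begin{proposition}\label{bialgebra}
$(A,\Delta,\eps)$ is a bialgebra, evaluation makes $M$ an $A$-module algebra, and
$m\# a\mapsto ma$ is an isomorphism $M\# A\to M_1$.
\end{proposition}

\begin{proof}
Associate to $a^1\otimes\cdots\otimes a^r\in A^{\otimes r}$ the function
$a^1(m_1)\cdots a^r(m_r)$ on $M^r$, and extend linearly. A tensor is determined by
its function. Indeed, if $\sum_ju_j\otimes w_j$ gives the zero function, then so
does each $u_j\in A^{\otimes(r-1)}$, because the $w_j$ are left independent over
$M$; now use induction on $r$.

Both $(\Delta\otimes\id)\Delta(a)$ and $(\id\otimes\Delta)\Delta(a)$ give the
function $a(m_1m_2m_3)$. Both $\Delta(aa')$ and $\Delta(a)\Delta(a')$ give
$a(a'(m_1m_2))$, and both $\Delta(1)$ and $1\otimes1$ give $m_1m_2$. The counit
axioms are the cases $m=1$ and $m'=1$ of Eq.~(\ref{measuring}). So $A$ is a
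bialgebra. The second form of Eq.~(\ref{measuring}), with $a(1)=\eps(a)$, makes
$M$ a module algebra. The first form is the multiplication rule of $M\# A$, and
Lemma~\ref{factorization} gives bijectivity.
\end{proof}

\subsection*{The antipode}
For $a\in A$ define $S(a)\in M_1$ by $S(a)(m)=\sum_ix_iE(a(y_i)m)$. By
Eq.~(\ref{frobenius}), it is characterized by
\begin{equation}\label{transpose}
E\big(m'\,S(a)(m)\big)=E\big(a(m')\,m\big)\qquad(m,m'\in M).
\end{equation}
Since $a$ is right $N$-linear, Eq.~(\ref{transpose}) shows that $S(a)$ is left
$N$-linear. So $S(a)\in A$.

\begin{proposition}\label{hopf}
$A$ is a semisimple Hopf algebra with bijective antipode $S$, and $e$ is a
two-sided integral with $\eps(e)=1$.
\end{proposition}

\begin{proof}
By Eq.~(\ref{transpose}), $S$ is injective, hence bijective. Taking $m=m'=1$ there
gives $S(a)(1)=\eps(a)$. Taking only $m=1$ then gives $ea=\eps(a)e$. Consequently
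\[
E\big(m'\,(S(a\1)a\2)(m)\big)=E\big(a\1(m')\,a\2(m)\big)
=E\big(a(m'm)\big)=\eps(a)E(m'm),
\]
and so $S(a\1)a\2=\eps(a)1$. A one-sided inverse in the finite dimensional
convolution algebra $\End_k(A)$ is two-sided, so $S$ is an antipode. We also have
$ae=a(1)e=\eps(a)e$ by Eq.~(\ref{basic}), and $\eps(e)=E(1)=1$. Maschke's theorem
now applies.
\end{proof}

\section{The dual Hopf algebra $B$ and $M_2$ as a smash product}

In this section we identify $M_2$ with $M_1\# A^*$ and find that $B$ is the factor
$A^*$. No further Hopf algebra axioms have to be checked.

\subsection*{The dual action}
As for any smash product, $ma\mapsto ma\1\otimes a\2$ makes $M_1=M\# A$ an
$A$-comodule algebra. Thus $M_1$ is an $A^*$-module algebra under
\[
\phi\lact(ma)=ma\1\,\phi(a\2)\qquad(\phi\in A^*).
\]
The elements of $M$ are invariant, so each $\phi$ acts by an $M$-bimodule map.
Hence there is an algebra homomorphism, equal to the inclusion on $M_1$,
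\[
\Psi:M_1\# A^*\to M_2,\qquad \Psi(f\#\phi)(f')=f\,(\phi\lact f').
\]

\begin{proposition}\label{dual}
$\Psi$ is an isomorphism, and $\Psi(1\# A^*)=B$.
\end{proposition}

\begin{proof}
Both sides may be identified with $\Hom_k(A,M_1)$. For $M_1\otimes A^*$ this holds
because $A$ is finite dimensional. For $M_2$ it holds by restriction to $A$,
because $M_1\cong A\otimes M$ as a right $M$-module. In these terms,
\begin{equation}\label{convolution}
\Psi(u)(a)=u(a\2)\,a\1 .
\end{equation}
Since $a\2S^{-1}(a\1)=\eps(a)1=S^{-1}(a\2)a\1$, the inverse of $\Psi$ sends $v$ to
the map $a\mapsto v(a\2)S^{-1}(a\1)$.

The subalgebra $1\# A^*$ commutes with $M$. So the centralizer of $M$ in
$M_1\# A^*$ is $C_{M_1}(M)\otimes A^*=1\# A^*$.
\end{proof}

We use $\Psi$ to identify $B$ with the Hopf algebra $A^*$. Then $B$ acts on $M_1$
by evaluation, $f\# b\mapsto fb$ is an isomorphism $M_1\# B\to M_2$, and the
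pairing is $\la a,b\ra=\eps(b(a))$. The counit of $B$ is $\eps(b)=b(1)$.

\subsection*{The integral of $B$}
The bimodule map $\mu:M_1\to M\subseteq M_1$ is an element of $B$, and
$\la a,\mu\ra=\mu(a)$ for $a\in A$.

\begin{proposition}\label{cointegral}
$\mu$ is a two-sided integral in $B$, and $B$ is semisimple.
\end{proposition}

\begin{proof}
Let $b\in B$. Since $b(m)=\eps(b)m$ for $m\in M$, we have $b\mu=\eps(b)\mu$. Next,
$c=\mu(b(e))$ is a scalar because $b(e)\in A$, and $\mu(b(mem'))=c\,mm'$. So
$\mu b=c\mu$. As $\eps(\mu)=\mu(1)\neq0$, applying $\eps$ gives $c=\eps(b)$, and
Maschke's theorem gives semisimplicity.
\end{proof}

\section{The square of the antipode}

In this section we prove that $S^2=\id$, the only assertion of Theorem~\ref{main}
still outstanding. The argument makes no use of the tower. It needs only a finite
dimensional Hopf algebra $A$ with bijective antipode, and two-sided integrals
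$e\in A$ and $\mu\in B=A^*$ such that
\[
\eps(e)=\mu(e)=1,\qquad\mu(1)\neq0 .
\]
We write $L_x$ for left multiplication by $x$ on $A$ or on $B$. The section closes
with the proof of Theorem~\ref{main} and the Galois property of $M/N$.

\subsection*{A trace formula}

\begin{lemma}\label{radford}
$S^4=\id$, and $\tr(S^2L_a)=\mu(a)$ for all $a\in A$.
\end{lemma}

\begin{proof}
Expanding $(S(a\1)\otimes1)\Delta(a\2e)$ and $\Delta(ea\1)(1\otimes S(a\2))$ in two
ways gives
\[
e\1\otimes ae\2=S(a)e\1\otimes e\2,\qquad e\1a\otimes e\2=e\1\otimes e\2S(a).
\]
Apply $\mu$ to either factor, using $e\1\mu(e\2)=1=\mu(e\1)e\2$, and replace $a$ by
$S(a)$ where necessary. This gives
\begin{align}
e\1\,\mu(ae\2)&=S(a)=e\1\,\mu(e\2S^2(a)),\label{fourier1}\\
\mu(e\1a)\,e\2&=S(a)=\mu(S^2(a)e\1)\,e\2.\label{fourier2}
\end{align}
So the maps $\phi\mapsto e\1\phi(e\2)$ and $\phi\mapsto\phi(e\1)e\2$ from $A^*$ to
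$A$ are surjective, hence injective. It follows that $\mu(ax)=\mu(xS^2(a))$ and
$\mu(xa)=\mu(S^2(a)x)$ for all $x\in A$. Thus $\mu(xa)=\mu(xS^4(a))$, and
Eq.~(\ref{fourier2}) gives $S=S^5$.

By Eq.~(\ref{fourier1}), $L_aS^2$ is the sum of rank one maps
$x\mapsto aS(e\1)\,\mu(xe\2)$. Its trace is $\mu(aS(e\1)e\2)=\mu(a)$.
\end{proof}

\subsection*{The integer trace of an involution}
Let $V$ be a finite dimensional vector space with an operator $g$ such that
$g^2=\id$. Put
\[
\tau(V)=\dim V-2\rank(g-\id)\in\mathbb Z .
\]
Call a basis of $V$ \textit{adapted} if it consists of eigenvectors of $g$ (when
$\operatorname{char}k\neq2$), or is permuted by $g$ (when
$\operatorname{char}k=2$). Adapted bases exist: in characteristic $2$, the Jordan
blocks of $g$ have size at most $2$, and a block of size $2$ has a basis $v,gv$.

In an adapted basis, $g$ is the reduction of a symmetric \textit{integer} matrix
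$G$ with $G^2=1$. This matrix is diagonal with entries $\pm1$ in the first case,
and a permutation matrix in the second. In both cases $\tr G=\tau(V)$. Therefore
\[
\tr g=\tau(V)1_k,\qquad\tau(V\otimes V')=\tau(V)\,\tau(V').
\]

Suppose that $k$ is perfect of characteristic $p>0$. Let $R$ be its ring of Witt
vectors, and let a bar denote reduction modulo $p$. Choose a lift $[x]\in R$ of each
$x\in k$, with $[-x]=-[x]$ if $p$ is odd, and lift matrices entry by entry.
Multiplication by $G$ merely changes signs ($p$ odd) or permutes entries ($p=2$).
So for every matrix $C$ over $k$ of the same size,
\begin{equation}\label{lift}
G[C]=[\bar GC],\qquad[C]G=[C\bar G].
\end{equation}
The next lemma is a variant of the classical necklace congruence; compare
\cite[Lemma 3.1]{GLL}.

\begin{lemma}\label{congruence}
Let $T$ be a matrix over $R$ commuting with $G$, and suppose that
$\bar T^2=c\bar T$ for an integer $c$ prime to $p$. Then for every power $q$ of $p$,
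\[
\tr(GT^q)\equiv c^q\,\tau(\bar TV)\pmod{qR}.
\]
\end{lemma}

\begin{proof}
We have $V=\bar TV\oplus\ker\bar T$, and both summands are $g$-stable. Adapted bases
of the summands form a new adapted basis of $V$, with integer matrix $G'$, say. If
$C$ is the change of basis, then $[C]$ is invertible over the local ring $R$, and
$G[C]=[C]G'$ by Eq.~(\ref{lift}). After conjugating by $[C]$ we may therefore assume
that
\[
T=D+Z,\qquad D=\operatorname{diag}(c,\dots,c,0,\dots,0),\qquad\bar Z=0,
\]
where $D$ and $Z$ commute with $G$ and $\tr(GD^q)=c^q\tau(\bar TV)$.

Expand $T^q$ into words $w$ of length $q$ in the letters $D$ and $Z$. Rotating $w$
does not change $\tr(Gw)$. A word with exactly $q/p^j$ distinct rotations is a
$p^j$-th power. Unless it is $D^q$, it contains $Z$ at least $p^j>j$ times, so its
rotations together contribute an element of $qR$.
\end{proof}

\subsection*{Summing by rows and by columns}
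By Lemma~\ref{radford}, $g=S^2$ is a Hopf algebra automorphism of $A$ with
$g^2=\id$. Let $\chi\in A$ be the regular character of $B$, so that
$\la\chi,b\ra=\tr L_b$. The transpose $g^*$ is an algebra automorphism of $B$. Hence
$g(\chi)=\chi$, and $\chi A$ is $g$-stable. Define three integers
\[
n=\dim A,\qquad t=\tau(A),\qquad s=\tau(\chi A).
\]
Lemma~\ref{radford} gives $t1_k=\mu(1)\neq0$, so that $\mu^2=t\mu$ in $B$.

\begin{proposition}\label{divisibility}
$t=ns$ in $\mathbb Z$.
\end{proposition}

\begin{proof}
The three integers are unchanged by extension of scalars, so let $k$ be
algebraically closed.

\textit{Step 1: tensor powers.} Let $H$ be $A$ or $B$, acting diagonally on its
tensor powers. The map $h\otimes v\mapsto h\1\otimes h\2v$ on
$H\otimes H^{\otimes(q-1)}$ has inverse $h\otimes v\mapsto h\1\otimes S(h\2)v$. It
carries the action on the first factor to the diagonal action, and for $H=A$ it
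commutes with $g^{\otimes q}$. Since $\mu B=k\mu$, we conclude that
\begin{equation}\label{images}
\tau(\chi A^{\otimes q})=s\,t^{q-1},\qquad\dim(\mu B^{\otimes q})=n^{q-1}.
\end{equation}
Taking characters in the module isomorphism $B\otimes B\cong B^{\oplus n}$ also gives
$\chi^2=n\chi$.

\textit{Step 2: the identity in $k$.} Since $L_\mu(b)=\eps(b)\mu$,
Lemma~\ref{radford} gives
\[
\tr(gL_\chi)=\mu(\chi)=\tr L_\mu=\mu(1)=t1_k\neq0 .
\]
So $gL_\chi$ is not nilpotent. Its square is $nL_\chi$, whence $n1_k\neq0$. Thus
$L_\chi/n$ is a projection onto $\chi A$ commuting with $g$, and the displayed
equation reads $ns1_k=t1_k$. This finishes the proof in characteristic zero.

\textit{Step 3: the identity modulo $q$.} Let $\operatorname{char}k=p>0$, and let $q$
be a power of $p$. Choose an adapted basis $\{a_i\}$ of $A$, with integer matrix $G$,
and let $\{b_i\}$ be the dual basis of $B$. Using these bases, put $X_i=[L_{a_i}]$ and
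$Y_i=[L_{b_i}]$, and define matrices over $R$ by
\begin{align*}
P&=\sum_{i_1,\dots,i_q}\tr(Y_{i_1}\cdots Y_{i_q})\;
   X_{i_1}\otimes\cdots\otimes X_{i_q},\\
Q&=\sum_{i_1,\dots,i_q}\tr(GX_{i_1}\cdots X_{i_q})\;
   Y_{i_1}\otimes\cdots\otimes Y_{i_q}.
\end{align*}
Summing over all $q\times q$ arrays $(i_{uv})$ of indices, we have
\begin{equation}\label{array}
\tr(G^{\otimes q}P^q)
=\sum_{(i_{uv})}\ \prod_{u=1}^q\tr(GX_{i_{u1}}\cdots X_{i_{uq}})
 \prod_{v=1}^q\tr(Y_{i_{1v}}\cdots Y_{i_{qv}})
=\tr(Q^q).
\end{equation}
Indeed, on the left the $v$-th factor $P$ supplies the $v$-th column of the array,
and on the right the $u$-th factor $Q$ supplies the $u$-th row.

Modulo $p$, the coefficients in $P$ are $\la\chi,b_{i_1}\cdots b_{i_q}\ra$. By
Lemma~\ref{radford}, those in $Q$ are $\mu(a_{i_1}\cdots a_{i_q})$. These are the
coordinates of the iterated coproducts of $\chi$ and $\mu$. So $\bar P$ is the action
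of $\chi$ on $A^{\otimes q}$, and $\bar Q$ is the action of $\mu$ on $B^{\otimes q}$.
In particular, $\bar P^2=n\bar P$ and $\bar Q^2=t\bar Q$.

We check that $P$ commutes with $G^{\otimes q}$. Write $g(a_i)=\sigma_ia_{\pi(i)}$,
where the signs $\sigma_i$ and the permutation $\pi$ are read from $G$. As $G$ is
symmetric, also $g^*(b_i)=\sigma_ib_{\pi(i)}$. Both $g$ and $g^*$ are algebra
automorphisms, so Eq.~(\ref{lift}) gives
\[
GX_iG^{-1}=\sigma_iX_{\pi(i)},\qquad GY_iG^{-1}=\sigma_iY_{\pi(i)} .
\]
Hence conjugation by $G^{\otimes q}$ sends the term of $P$ indexed by
$(i_1,\dots,i_q)$ to the term indexed by $(\pi(i_1),\dots,\pi(i_q))$.

Now apply Lemma~\ref{congruence} to $P$ with the involution $g^{\otimes q}$, and to
$Q$ with the identity involution. By Eqs.~(\ref{images}) and (\ref{array}),
\[
n^q\,s\,t^{q-1}\equiv t^q\,n^{q-1}\pmod{qR}.
\]
Both $n$ and $t$ are units of $R$ by Step~2, so $ns-t\in qR$. This holds for every
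power $q$ of $p$, and therefore $ns=t$.
\end{proof}

\begin{theorem}[Cf.\ \cite{LR,EG}]\label{involutive}
$S^2=\id$.
\end{theorem}

\begin{proof}
Recall that $t=n-2\rank(S^2-\id)$. Since $S^2(1)=1$, we have $-n<t\le n$. But $t$ is a
nonzero multiple of $n$, so $t=n$.
\end{proof}

\subsection*{Back to the tower}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{bialgebra} and~\ref{hopf}, $A$ is a semisimple Hopf algebra
acting on $M$, and $M\# A\cong M_1$. By Propositions~\ref{dual} and~\ref{cointegral},
$B=A^*$ is a semisimple Hopf algebra acting on $M_1$, and $M_1\# B\cong M_2$. The
antipode of $A$ is an involution by Theorem~\ref{involutive}, and so is its
transpose, the antipode of $B$.
\end{proof}

The Galois property, deduced from the main theorem in \cite[Section 6]{KN}, follows
from the same formulas.

\begin{corollary}
The invariant subalgebras are $M^A=N$ and $M_1^B=M$, and $M/N$ is a $B$-Galois
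extension.
\end{corollary}

\begin{proof}
Clearly $N\subseteq M^A$ and $M\subseteq M_1^B$. Conversely, an invariant $m\in M$
equals $E(m)$, and an invariant $f\in M_1$ equals $\mu(f)/\mu(1)$. For dual bases
$\{a_j\}$ of $A$ and $\{b_j\}$ of $B$, the Galois map is
\[
\beta:M\otimes_NM\to M\otimes B,\qquad
m\otimes m'\mapsto\sum_jm\,a_j(m')\otimes b_j .
\]
The map $M\otimes B\to M_1$ given by $m\otimes b\mapsto m\la e\1,b\ra e\2$ is
bijective, by Lemma~\ref{factorization} and Eq.~(\ref{fourier2}). By
Eq.~(\ref{measuring}), its composite with $\beta$ is $m\otimes m'\mapsto mem'$, which
has the inverse $f\mapsto\sum_if(x_i)\otimes y_i$. So $\beta$ is bijective.
\end{proof}

Two questions are suggested by the proof.
\begin{enumerate}
\item Can Eq.~(\ref{array}) be made to give information about $S^2$ when $\mu(1)=0$,
that is, for extensions which are split but not separable?
\item Does Proposition~\ref{divisibility} have an analogue for the weak Hopf algebras
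attached in \cite{KS} to extensions with a separable centralizer?
\end{enumerate}

\end{document}
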